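\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cK}{\mathcal{K}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\allowdisplaybreaks

\title{Quasipolynomial Trace Reconstruction over Channels\\ with Input-Correlated Synchronization Errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It was recently shown that $\exp((\log n)^{O(1)})$ traces determine any $n$-bit string sent through the i.i.d.\ deletion channel. The errors made by DNA sequencers, however, depend on the string being read.

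We prove that quasipolynomially many traces also suffice under input-correlated errors. Our main result covers every bounded runlength-dependent deletion channel, at every noise level. It holds even if the deletion probabilities of the ones are unknown and depend arbitrarily on the whole input. We obtain the same bound for every identifiable channel that combines intersymbol interference, noise and i.i.d.\ deletions, and for all low-noise channels whose insertions, deletions and substitutions depend on the preceding symbols. In the setting of the main result, a quasipolynomial bound is best possible: $\exp(\Omega(\log^2 n))$ traces can be necessary, however narrow the range of the deletion probabilities.
\end{abstract}

\tableofcontents

\section{Introduction}

A DNA-based storage system reads each strand many times. Every read, or \emph{trace}, is corrupted by deletions, insertions and substitutions, at rates that depend on the content of the strand. For instance, long runs lose symbols more often than short ones~\cite{RRC13}.

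Con and Ribeiro~\cite{CR25} proved capacity theorems for channels with such \emph{input-correlated} errors. Their two main examples are channels with runlength-dependent deletions and the channels with intersymbol interference (ISI) of Mao, Diggavi and Kannan~\cite{MDK18}. For bounded runlength-dependent deletions and any constant number of traces, they also built efficient capacity-achieving codes. These results do not say how much additional traces help. The basic question in that direction is \emph{trace reconstruction}: how many traces determine an arbitrary input of length $n$, with no coding at all?

For i.i.d.\ deletions, Burudgunte, Valiant and Wang~\cite{BVW26} showed that $\exp((\log n)^{O(1)})$ traces suffice. Their proof uses two special features of that channel. One trace can simulate several independent traces, and the position of a symbol is blurred by a binomial law that does not depend on the string. Input correlation takes both away. The mean and variance of the blur become functions of the unknown string, and since the signals being measured are superpolynomially small, even a weak dependence cannot be treated as an error term.

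We prove quasipolynomial bounds within both families of channels studied in~\cite{CR25}.

\subsection{Our contributions}

\paragraph{Runlength-dependent deletions at every noise level.}
A \emph{bounded runlength-dependent deletion channel} deletes each symbol in a run of length $\ell$ independently with probability $d(\ell)<1$, where $d$ is eventually constant. We do not require $d$ to be monotone or small.

\begin{theorem}[Informal, see Theorem~\ref{thm:rl} and Corollary~\ref{cor:qary}]\label{thm:intro-rl}
Over any bounded runlength-dependent deletion channel, with any finite alphabet, $\exp((\log n)^{O(1)})$ traces determine every input of length $n$. For binary inputs, only the zeros need to follow this rule. The ones may be deleted with arbitrary probabilities, bounded away from $1$, that depend on the whole input and are unknown to the decoder.
\end{theorem}

\paragraph{Channels with intersymbol interference.}
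The next theorem covers general ISI errors at low noise, and a nanopore-type model at every noise level.

\begin{theorem}[Informal, see Theorems~\ref{thm:low} and~\ref{thm:nano}]\label{thm:intro-isi}
The same number of traces suffices in each of the following cases.
\begin{enumerate}
\item Each symbol is replaced by a random string of bounded length, whose law depends on that symbol and a bounded number of preceding ones, and errors have probability below a constant.
\item Each window of the input emits one random symbol, with an arbitrary law, and the emitted symbols pass through an i.i.d.\ deletion channel with any deletion probability $d<1$. Here we assume only that distinct inputs have distinct trace distributions.
\end{enumerate}
\end{theorem}

\paragraph{A lower bound.}
The best published lower bound for i.i.d.\ deletions is $n^{\Omega(\log\log n)}$~\cite{OAI26c}. Input correlation gives a larger one, which shows that the bound in Theorem~\ref{thm:intro-rl} has the right form.

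\begin{theorem}[Informal, see Theorem~\ref{thm:lb}]
Some binary channels covered by Theorem~\ref{thm:intro-rl} require $\exp(\Omega(\log^2 n))$ traces, even though all deletion probabilities are known and lie in a prescribed short interval.
\end{theorem}

\paragraph{Techniques.}
Section~\ref{sec:sep} proves a separation theorem that does not mention channels. It says that two weighted point sets on the real line are told apart by a \emph{chain sum} of polylogarithmic order. The proof follows the multiscale strategy of~\cite{BVW26}. We give it in full because we need arbitrary real positions and weights.

The main new work is to show that the trace distribution determines chain sums stably. At low noise, we invert the channel exactly with a weighted automaton. At high noise, we use \emph{nonlinear} functions of the trace distribution. For runlength-dependent deletions, we measure position by the expected number of surviving zeros. Reweighting a trace by its number of ones changes the deletion probabilities of the ones and leaves this clock untouched. We can therefore continue analytically to a channel that never deletes a one, without knowing those probabilities. For the nanopore-type model, a polynomial identity recovers the terms of a chain sum in which one position occurs several times.

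\paragraph{What remains open.}
The exponent of $\log n$ in our upper bounds is an absolute constant, but it is large, and we do not improve the bound for i.i.d.\ deletions. We bound the number of traces and not the running time. We do not obtain a quasipolynomial bound when \emph{both} letters are deleted with arbitrary input-dependent probabilities, or for general ISI-synchronization channels at high noise.

\subsection{Related work}

\paragraph{Trace reconstruction with i.i.d.\ errors.}
The problem was posed in its present form by Batu, Kannan, Khanna and McGregor~\cite{BKKM04}. Generating functions give an upper bound of $\exp(O(n^{1/3}))$~\cite{DOS17,NP17}, which Chase~\cite{Cha21} improved to $\exp(\widetilde O(n^{1/5}))$. After~\cite{BVW26}, preprints from OpenAI obtained $\exp((\log n)^{3+o(1)})$ traces~\cite{OAI26a} and quasipolynomial time~\cite{OAI26b}. From~\cite{BVW26} we borrow three ideas: zooming out from the first discrepancy, showing that a signal with an abrupt start has a mostly non-negligible Fourier transform, and applying a linearity test to the ratio of two transforms.

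\paragraph{Trace reconstruction beyond i.i.d.\ deletions.}
Hartung, Holden and Peres~\cite{HHP18} proved an $\exp(O(n^{1/3}))$ bound when the deletion probability depends on the letter, and for certain known position-dependent probabilities. Cheraghchi, Downs, Ribeiro and Veliche~\cite{CDRV22} proved the same bound for a broad class of oblivious synchronization channels. Neither work lets the errors depend on neighboring symbols. Rubinstein~\cite{Rub24} inverted memoryless channels by signed simulation, and Section~\ref{sec:low} can be seen as a version of this with memory. Rivkin, Valiant and Valiant~\cite{RVV25} showed that recovering an arbitrary string of probabilities takes $\exp(\Omega(\sqrt n))$ traces. By Theorem~\ref{thm:nano}, this drops to quasipolynomial when the probabilities come from a fixed finite set.

\paragraph{Other tools.}
The continuation in Section~\ref{sec:rl} is in the spirit of Barvinok's interpolation method~\cite{Bar16}. Approximate inverses of binomial thinning, as in Lemma~\ref{lem:inv}, are familiar from lossy population recovery~\cite{MS13}. Identity~\eqref{eq:gf} is standard~\cite{CDLSS21,Cha21}. Sums of indicators with many equal moments are known to be close in statistical distance~\cite{DP15}, and our lower bound exploits this.

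\section{Preliminaries}

\subsection{Notation}
Logarithms are natural. We write
\[
\Lambda=\log n,\qquad D=\{\zeta\in\C:\ \Re\zeta\ge\Lambda|\zeta|^2\},
\]
so that $D$ is the closed disc with diameter $[0,1/\Lambda]$. We always take $n$ large in terms of the fixed parameters of the channel. Constants $C$, and those hidden in $O(\cdot)$ and $\Omega(\cdot)$, may depend on these parameters, but the exponent in $\Lambda^{O(1)}$ is always absolute. A quantity is \emph{moderate} if its modulus is at most $\exp(\Lambda^{O(1)})$. The \emph{distance} between two distributions is their total variation distance.

\subsection{Channels}
A trace of $x\in\Sigma^n$ is an independent output of the channel on input $x$. We say that $T$ traces \emph{suffice} if some decoder recovers every $x$ from $T$ traces with probability at least $1-2^{-n}$. Windows that extend beyond the input are padded with fixed symbols.

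\begin{definition}[ISI-synchronization channel~\cite{MDK18,CR25}]\label{def:isi}
Fix integers $\ell,a\ge1$. Independently for each $t$, the symbol $x_t$ is replaced by a string over $\Sigma$ of length at most $a$, drawn from a distribution $P(\cdot\mid s,x_t)$, where $s=(x_{t-\ell},\dots,x_{t-1})$. The \emph{error probability} is $\max_{s,\sigma}(1-P(\sigma\mid s,\sigma))$.
\end{definition}

\begin{definition}[Runlength-dependent zeros]\label{def:rl}
Fix $\rho\in(0,1)$, an integer $M\ge1$, and a function $p:\mathbb{N}\to[\rho,1]$ with $p(\ell)=p(M)$ for $\ell\ge M$. The class $\cZ(p,\rho)$ consists of all binary channels that retain or delete the symbols independently, as follows. A zero in a run of length $\ell$ is retained with probability $p(\ell)$. A one at position $t$ is retained with a probability in $[\rho,1]$ that is an arbitrary function of $t$ and of the whole input.
\end{definition}

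\begin{definition}[ISI-deletion channel]\label{def:nano}
Fix a finite set $\mathcal P$ of distributions on a finite alphabet, and $d<1$. The input determines a sequence $(P_1,\dots,P_n)\in\mathcal P^n$, for example through a sliding window. One symbol is drawn independently from each $P_t$, and each of these symbols is deleted independently with probability $d$.
\end{definition}

\subsection{From statistical distance to reconstruction}

\begin{lemma}\label{lem:select}
Consider $N$ labeled distributions, any two with different labels being at distance at least $\Delta$. Suppose we sample from a distribution within distance $\Delta/10$ of one of them. Then $O((n+\log N)/\Delta^2)$ samples identify the label of that one with probability at least $1-2^{-n}$.
\end{lemma}
\begin{proof}
For each pair of the $N$ distributions, fix an event attaining their distance. By Hoeffding's inequality, with the stated probability all empirical frequencies of these events are accurate to within $\Delta/10$. Output the label of any distribution that matches all the frequencies to within $\Delta/5$. The nearby distribution qualifies, and any two that qualify are within distance $2\Delta/5$.
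\end{proof}

\subsection{The two-constants theorem}
Let $H$ be analytic on a domain and continuous on its closure, with $|H|\le B$. If $|H|\le\eps B$, where $\eps\le 1$, on a part of the boundary that has harmonic measure at least $\gamma$ as seen from $z$, then $|H(z)|\le\eps^\gamma B$. We use three cases of this classical theorem.

\begin{lemma}\label{lem:two}
There is an absolute constant $c_1\in(0,1)$ such that the following hold for analytic $H$.
\begin{enumerate}
\item[(a)] Let $0<\Theta\le\lambda$, $B\ge1$ and $E\ge0$. Suppose that $|H|\le B$ on the strip $0\le\Im\theta\le2\lambda$, and that $|H|\le e^{-E}$ on a subset of $[-\Theta,\Theta]$ of measure at least $\Theta/10$. Then $|H(\theta+\ii\lambda)|\le Be^{-c_1E\Theta/\lambda}$ for real $|\theta|\le20\lambda$.
\item[(b)] Let $r<1<R$. If $|H(v)|\le B$ for $|v-1|\le R$ and $|H(v)|\le\eps B$ for $|v-1|\le r$, then $|H(0)|\le\eps^\gamma B$ with $\gamma=\log R/\log(R/r)$.
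\item[(c)] Let $0<s_0<1$. If $|H(s)|\le B$ for $\Re s\ge0$ and $|H|\le\eps B$ on $[0,s_0]$, then $|H(1)|\le\eps^{s_0/2}B$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), the Poisson kernel at horizontal distance $u\le 21\lambda$ is $1/(4\lambda\cosh(\pi u/2\lambda))$. Part (b) is Hadamard's three-circles theorem. In (c), the map $s\mapsto\sqrt{s^2-s_0^2}$ takes the slit half-plane to the half-plane, and shows that the slit has harmonic measure $\frac2\pi\arcsin s_0\ge s_0/2$.
\end{proof}

\section{A separation theorem for chain sums}\label{sec:sep}

\subsection{Configurations and chain sums}

\begin{definition}
A \emph{configuration} is a measure $\mu=\sum_{i=1}^h w_i\delta_{t_i}$ with $h\le n$, $0\le t_1\le\dots\le t_h\le n$ and $w_i\in[0,2]$. Two configurations $\mu\ne\nu$ are \emph{$\beta$-separated} if the leftmost atom of $\mu-\nu$ has mass at least $\beta$ in absolute value and lies at distance at least $\beta$ from every other atom of $\mu-\nu$.
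\end{definition}

\begin{definition}
For $t\in[0,\infty)^k$, let $t_{(1)}\le\dots\le t_{(k)}$ be the sorted coordinates and let $t_{(0)}=0$. The \emph{gaps} of $t$ are $g_m=t_{(m)}-t_{(m-1)}$. The \emph{chain sum} of $\mu$ at $\zeta\in\C^k$ is
\[
S_\mu(\zeta)=\int\exp\Big(-\sum_{m=1}^k\zeta_mg_m\Big)\,d\mu^{\otimes k}(t).
\]
\end{definition}

\begin{theorem}[Separation theorem]\label{thm:sep}
There is an absolute constant $\kappa\ge100$ such that the following holds for every $\beta>0$ and all large $n$. If $\mu$ and $\nu$ are $\beta$-separated, then there are $k\le\Lambda^9$ and $\zeta\in D^k$ with
\[
|S_\mu(\zeta)-S_\nu(\zeta)|\ge\exp(-\Lambda^\kappa).
\]
\end{theorem}

We record the case of integer positions. For $f\in[0,1]^n$ and positive integers $a=(a_1,\dots,a_r)$, let
\[
M_{f,a}(\zeta)=\sum_{0=t_0<t_1<\dots<t_r\le n}\ \prod_{j=1}^r f_{t_j}^{a_j}\,e^{-\zeta_j(t_j-t_{j-1})}.
\]

\begin{corollary}\label{cor:int}
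Suppose that $f,f'\in[0,1]^n$ differ by at least $\beta$ at the first position where they differ. Then there are $a$ with $k=\sum_ja_j\le\Lambda^9$ and $\zeta\in D^r$ such that $|M_{f,a}(\zeta)-M_{f',a}(\zeta)|\ge\exp(-2\Lambda^\kappa)$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:sep} to $\sum_tf_t\delta_t$ and $\sum_tf'_t\delta_t$, and group the $k$-tuples by their multiplicities. This writes the chain sum as a combination of sums $M_{f,a}$, evaluated at subvectors of $\zeta$, whose coefficients add up to at most $k^k$.
\end{proof}

\subsection{A linearity test}

\begin{lemma}\label{lem:blr}
Let $F,G:\R\to\C$ have modulus at most $1$ and satisfy $F(-\theta)=\overline{F(\theta)}$ and $G(-\theta)=\overline{G(\theta)}$. Let $0<\eta\le\Theta$ and $0<\delta\le1$. Suppose that $|F-G|\ge\delta$ on $[-\Theta,\Theta]$ outside a set of measure less than $\Theta/10$. Then there are $r\in\{3,4\}$ and $\theta_1,\dots,\theta_r\in[-\Theta,\Theta]$ with $|\sum_i\theta_i|\le\eta$ and
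\[
\Big|\prod_iF(\theta_i)-\prod_iG(\theta_i)\Big|\ge\tau:=\frac{\delta^5\eta}{3000\,\Theta}.
\]
\end{lemma}
\begin{proof}
Suppose not. Call $\theta\in[-\Theta,\Theta]$ \emph{good} if $|F(\theta)-G(\theta)|\ge\delta$. The good set is symmetric. At a good $\theta$, the tuple $(\theta,\theta,-\theta,-\theta)$ gives $\big||F|^4-|G|^4\big|<\tau$, while $\max(|F|,|G|)\ge\delta/2$. Hence $|G|\ge\delta/4$. Put $u=F/G$ and $\eps=256\tau/\delta^4<1/2$. Then $|\prod_iu(\theta_i)-1|\le\eps$ for all triples and quadruples of good points with $|\sum_i\theta_i|\le\eta$.

For each $h\in[0,\Theta/2]$, choose $\theta\in[0,\Theta/2]$ such that $\theta$ and $h-\theta$ are good, and set $U(h)=u(\theta)u(h-\theta)$. Quadruples give $|U(h)\overline{U(h')}-1|\le\eps$ whenever $|h-h'|\le\eta$. Comparing with the case $h=h'$ yields $|U(h)-U(h')|\le4\eps$. Since $U(0)$ is positive, also $|U(0)-1|\le\eps$. Walking from $0$ to $h$ in steps of size at most $\eta$, we get $|U(h)-1|\le5\eps\Theta/\eta$.

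Now take a good $h\in[0,\Theta/2]$. The triple $(\theta,h-\theta,-h)$ gives $|U(h)\overline{u(h)}-1|\le\eps$, and $|u(h)|^4\le1+\eps$. Therefore $|u(h)-1|\le11\eps\Theta/\eta<\delta$. But $|u(h)-1|\ge|F(h)-G(h)|\ge\delta$.
\end{proof}

\subsection{Zooming out}
Let $t_*$ be the position of the leftmost atom of $\mu-\nu$. Obtain $\mu_0$ and $\nu_0$ by translating $\mu$ and $\nu$ by $-t_*$ and dividing by $2n$. Define
\begin{align*}
L_0&=\Lambda^\kappa,& \Theta_0&=L_0^{-3/5},& E_0&=\Lambda^4/\Theta_0,\\
L_{j+1}&=L_j^{6/5},& \Theta_{j+1}&=\sqrt{E_j}/L_j,& E_{j+1}&=12E_j/c_1.
\end{align*}
Let $J$ be the least index with $L_J\ge n$. Then $J\le6\log\Lambda$, $4^{J+1}\le\Lambda^9$ and $L_J\le n^2$. Choose the absolute constant $\kappa\ge100$ so large that $E_J\le L_0^{2/3}$. It follows that
\begin{equation}\label{eq:theta}
1/L_j\le\Theta_j\le L_j^{-5/9}\qquad(0\le j\le J).
\end{equation}

We will construct real, finitely supported measures $\mu_j,\nu_j$ of total variation at most $1$. Put
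\[
F_j(\theta)=\int e^{\ii\theta t-t^2/(2L_j^2)}\,d\mu_j(t),
\]
and define $G_j$ from $\nu_j$ in the same way. We prove the following by induction on $j\le J$:
\begin{equation}\label{eq:ind}
|F_j-G_j|\ge e^{-E_j}\text{ on }[-\Theta_j,\Theta_j]\text{ outside a set of measure less than }\Theta_j/10.
\end{equation}

\paragraph{Base case.}
The measure $\mu_0-\nu_0$ is supported on $[0,\infty)$, so $H=F_0-G_0$ is bounded by $2$ in the upper half-plane. By $\beta$-separation,
\[
|H(\ii\Lambda^2)|\ge\beta/(2n)-2e^{-\beta\Lambda^2}\ge n^{-2}.
\]
If \eqref{eq:ind} failed for $j=0$, Lemma~\ref{lem:two}(a) with $\lambda=\Lambda^2$ would give $|H(\ii\Lambda^2)|\le2e^{-c_1\Lambda^2}$, a contradiction.

\paragraph{The next pair of measures.}
Assume \eqref{eq:ind} for $j$. Lemma~\ref{lem:blr} with $\eta=1/L_j$ gives $r=r_j\in\{3,4\}$ and $\theta_1,\dots,\theta_r\in[-\Theta_j,\Theta_j]$ for which the two products differ by at least $2e^{-6E_j}$. The sum $\omega_j=\sum_i\theta_i$ satisfies $|\omega_j|\le1/L_j$. If $\bar t$ is the mean of $t_1,\dots,t_r$, then
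\[
\prod_ie^{\ii\theta_it_i-t_i^2/(2L_j^2)}=e^{\ii\omega_j\bar t-r\bar t^2/(2L_j^2)}\,W(t),\qquad
W(t)=\prod_ie^{\ii\theta_i(t_i-\bar t)-(t_i-\bar t)^2/(2L_j^2)}.
\]
For $W_j\in\{\Re W,\Im W\}$, let $\mu_{j+1}$ and $\nu_{j+1}$ be the images of $W_j\mu_j^{\otimes r}$ and $W_j\nu_j^{\otimes r}$ under $t\mapsto\bar t$. They are real and have total variation at most $1$. We make a choice of $W_j$ for which
\begin{equation}\label{eq:signal}
\Big|\int e^{\ii\omega_jt-r_jt^2/(2L_j^2)}\,d(\mu_{j+1}-\nu_{j+1})(t)\Big|\ge e^{-6E_j}.
\end{equation}

The new difference still has a thin left tail. For $y\ge0$, let $N_j(y)=\int e^{-yt}\,d|\mu_j-\nu_j|(t)$, so that $N_0(y)\le2$. Telescope $\mu_j^{\otimes r}-\nu_j^{\otimes r}$ into $r$ products, the $i$-th having the factor $\mu_j-\nu_j$ in coordinate $i$. Since $|W(t)|e^{-y\bar t}\le e^{-yt_i}e^{y^2L_j^2/2}$ for each $i$, we get $N_{j+1}(y)\le4e^{y^2L_j^2/2}N_j(y)$. Hence
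\begin{equation}\label{eq:tail}
N_{j+1}(y)\le2\cdot4^{j+1}e^{y^2L_j^2}.
\end{equation}

\paragraph{Induction step.}
Let $j<J$, $H=F_{j+1}-G_{j+1}$ and $\lambda=\Theta_{j+1}$. By \eqref{eq:tail}, $|H|\le e^{5E_j}$ on the strip $0\le\Im\theta\le2\lambda$. Put $\sigma^2=r_j/L_j^2-1/L_{j+1}^2$, which lies in $[2/L_j^2,4/L_j^2]$. By the Fourier formula for a Gaussian and a shift of contour, the integral in \eqref{eq:signal} equals
\[
\frac1{\sqrt{2\pi}\,\sigma}\int_\R H(\theta+\ii\lambda)\,e^{-(\theta+\ii\lambda-\omega_j)^2/(2\sigma^2)}\,d\theta .
\]
The kernel has modulus at most $e^{E_j/4}$ times the normal density with mean $\omega_j$ and variance $\sigma^2$. This density gives mass at most $2e^{-45E_j}$ to $\{|\theta|>20\lambda\}$. If \eqref{eq:ind} failed for $j+1$, Lemma~\ref{lem:two}(a) would bound the integral by
\[
e^{E_j/4}\,e^{5E_j}\big(e^{-12E_j}+2e^{-45E_j}\big)<e^{-6E_j},
\]
contradicting \eqref{eq:signal}. This completes the induction. In particular, \eqref{eq:signal} holds for $j=J$.

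\subsection{From Gaussian trees to chain sums}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
We unfold the definition of $\mu_{J+1}$. Take the rooted tree in which every node at height $j+1$ has $r_j$ children. It has $k=r_0\cdots r_J\le\Lambda^9$ leaves, which carry variables $t_1,\dots,t_k$. For a node $v$, let $t_v$ be the mean of the variables below it. To each edge $e$ from a node $v$ at height $j+1$ to a child $v'$, assign $X_e=t_{v'}-t_v$ and $L_e=L_j$. Add one extra index $e$, with $X_e=t_{\mathrm{root}}-t_*$ and $L_e=L_J/\sqrt{r_J}$. There are at most $2k$ indices $e$, and every $L_e$ is at least $L_0$.

At each node, write $W_j$ as a combination of $W$ and $\overline W$ with coefficients of modulus $1/2$. By \eqref{eq:signal}, \eqref{eq:theta} and averaging, there are real numbers $\theta_e$ with $|\theta_e|\le L_e^{-5/9}$ such that
\begin{equation}\label{eq:tree}
\Big|\int\cK\,d(\mu^{\otimes k}-\nu^{\otimes k})\Big|\ge(2n)^ke^{-6E_J},\qquad
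\cK=\prod_ee^{\ii\theta_eX_e-X_e^2/(2L_e^2)}.
\end{equation}
The measures are symmetric, so $\cK$ may be replaced by its average over the $k!$ ways of assigning the sorted values $t_{(1)},\dots,t_{(k)}$ to the leaves. Thus \eqref{eq:tree} holds for some fixed assignment, and $\cK$ is then a function of the gaps $g_1,\dots,g_k$.

For an edge $e$ below $v$ as above, let $I_e$ be the set of gaps between the first and last leaves under $v$ in the sorted order. For the extra index, let $I_e$ contain all gaps. Then $X_e$ is a constant plus $\sum_{m\in I_e}c_{em}g_m$, with $c_{em}\in[-1,1]$.

Let $Y_e=\sum_{m\in I_e}g_m$. For an edge, $Y_e$ is the difference of two leaves under $v$. It is therefore the signed sum of the $X_f$ along the path joining them. For the extra index, $Y_e=t_{(k)}$ equals $t_*+X_e$ plus the $X_f$ along a path from the root. In both cases only indices with $L_f\le2L_e$ occur. Since $t_*\le n\le L_J$,
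\[
\sum_eY_e/L_e=b_0+\sum_fb_fX_f,\qquad 0\le b_0\le2,\quad|b_f|\le4k/L_f.
\]
Let the $\eta_e$ be independent centered normal variables with variances $L_e^{-2}$. Using the identity $e^{bX-X^2/(2L^2)}=e^{b^2L^2/2}\,\E\,e^{\ii\eta(X-bL^2)}$ for each index, we obtain
\[
\cK=e^{b_0-\sum_eY_e/L_e}\prod_ee^{(\ii\theta_e+b_e)X_e-X_e^2/(2L_e^2)}
=\E\Big[A(\eta)\exp\Big(-\sum_m\zeta_mg_m\Big)\Big].
\]
Here $A(\eta)$ does not depend on the gaps, $|A(\eta)|\le e^{17k^3}$, and
\[
\zeta_m=\sum_{e:\,m\in I_e}\big(1/L_e-\ii(\theta_e+\eta_e)c_{em}\big).
\]

We always have $\Re\zeta_m\ge0$, so $|S_\mu(\zeta)-S_\nu(\zeta)|\le2(2n)^k$. Except with probability $4k\exp(-L_0^{8/9}/2)$, we have $|\eta_e|\le L_e^{-5/9}$ for all $e$. In that case, by Cauchy--Schwarz,
\[
|\zeta_m|^2\le18k\sum_{e:\,m\in I_e}L_e^{-10/9}\le18kL_0^{-1/9}\,\Re\zeta_m\le\Re\zeta_m/\Lambda,
\]
so $\zeta\in D^k$. Now \eqref{eq:tree} gives
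\[
e^{-6E_J-17k^3}\le\max_{D^k}|S_\mu-S_\nu|+8k\exp(-L_0^{8/9}/2).
\]
Both $E_J$ and $17k^3$ are at most $L_0^{2/3}$, so the maximum is at least $e^{-L_0}=\exp(-\Lambda^\kappa)$.
\end{proof}

\section{Warmup: ISI-synchronization channels at low noise}\label{sec:low}

At low noise, each sum $M_{f,a}$ is the expectation of a moderate function of a single trace.

\begin{theorem}\label{thm:low}
For all $\ell,a\ge1$ there is $\delta>0$ such that $\exp(\Lambda^{O(1)})$ traces suffice for every channel in Definition~\ref{def:isi} with error probability at most $\delta$.
\end{theorem}

\subsection{Construction}
Matrix norms in this section are maximum absolute row sums. For $\sigma\in\Sigma$, let $A_\sigma$ be the $0/1$ matrix indexed by $\Sigma^\ell$ that sends the state $(s_1,\dots,s_\ell)$ to $(s_2,\dots,s_\ell,\sigma)$. Let $(T_\sigma)_{\sigma\in\Sigma}$ be square matrices of a common size, with norms at most $2$. Let $\Pi_s$ be the projection that keeps the rows of $A_\sigma\otimes T_\sigma$ belonging to the state $s$. We look for matrices $R_\sigma$ such that
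\begin{equation}\label{eq:auto}
\sum_yP(y\mid s,\sigma)\,\Pi_sR_y=\Pi_s(A_\sigma\otimes T_\sigma)\qquad\text{for all }s,\sigma,
\end{equation}
where $R_y=R_{y_1}R_{y_2}\cdots$, and the empty product is the identity. This is the fixed-point equation
\[
R_\sigma=A_\sigma\otimes T_\sigma+\sum_s\Pi_s\sum_{y\ne\sigma}P(y\mid s,\sigma)(R_\sigma-R_y).
\]
On the set where all $\|R_\sigma\|\le3$, the last term has norm at most $\delta(3+3^a)$ and Lipschitz constant at most $\delta(1+a3^{a-1})$. For small $\delta$, iteration from $A_\sigma\otimes T_\sigma$ therefore converges to a solution. This solution is within $O(\delta)$ of $A_\sigma\otimes T_\sigma$. It is analytic and $2$-Lipschitz in $T$, and it is real when $T$ is real.

Let $Y$ be a trace of $x$, and let $e_s$ denote a standard row vector. The positions of $x$ produce their outputs independently, so \eqref{eq:auto} and induction give
\begin{equation}\label{eq:unbiased}
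\E\big[(e_{s_{\mathrm{start}}}\otimes I)R_Y\big]=e_{s_{\mathrm{end}}}\otimes T_{x_1}\cdots T_{x_n}.
\end{equation}

\subsection{Analysis}
Write $R_\sigma(\zeta)$ for the solution when every $T_\sigma$ is the scalar $e^{-\zeta}$, where $|\zeta|\le1/2$.

\begin{claim}\label{clm:prod}
If $\delta$ is small and $\zeta\in D$, then every product of matrices $R_\sigma(\zeta)$ has norm at most $C$.
\end{claim}
\begin{proof}
The implied constants in this proof depend only on $\ell$ and $a$. Let $\one$ be the all-ones column. A product of $\ell$ matrices $A_\sigma$ equals $\one e_s$ for some state $s$. A product of $\ell$ matrices $R_\sigma(\zeta)$ thus has the form $N=e^{-\ell\zeta}\one e_s+O(\delta)$. Suppose that $\|G-\one\|_\infty\le\sqrt\delta$, and let $\lambda$ be the first coordinate of $NG$. Then
\[
\lambda=e^{-\ell\zeta}+O(\sqrt\delta),\qquad\|NG/\lambda-\one\|_\infty=O(\delta)\le\sqrt\delta .
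\]
Start from a fixed real vector $G$ of this kind, and apply such products $N$ repeatedly, normalizing each time. The multipliers $\lambda_1,\lambda_2,\dots$ are analytic for $|\zeta|\le1/2$ and real for real $\zeta$. By Cauchy's estimates, $\lambda_i(\zeta)/\lambda_i(0)=1-b_i\zeta+O(|\zeta|^2)$ with real $b_i\in[1/2,2\ell]$. Hence $|\lambda_i(\zeta)|\le\lambda_i(0)$ on $D$.

At $\zeta=0$, the fixed-point iteration preserves $R_\sigma\one=\one$, so $N(\one+g)=(1+g_s)\one+O(\delta\|g\|_\infty)$. The distance to $\one$ therefore halves at each step, and $\lambda_i(0)=1+O(2^{-i})$. So the products of the multipliers are bounded on $D$. The starting vectors $\one$ and $\one+\sqrt\delta\,e_s^{\mathsf T}$ span the whole space, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Let $x\ne x'$. Choose a letter $\sigma^*$ whose indicator sequences $f$ and $f'$ in $x$ and $x'$ differ, and take $r$ and $\zeta\in D^r$ from Corollary~\ref{cor:int}. The multiplicities play no role for $0/1$ sequences, so we write $M_f$ for the sum. Define the $(r+1)\times(r+1)$ matrices
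\[
T_\sigma=\operatorname{diag}(e^{-\zeta_1},\dots,e^{-\zeta_r},1)+\frac{\one[\sigma=\sigma^*]}{n}\sum_{j=1}^re^{-\zeta_j}e_j^{\mathsf T}e_{j+1}.
\]
The $(1,r+1)$ entry of $T_{x_1}\cdots T_{x_n}$ is $n^{-r}M_f(\zeta)$.

For the diagonal part of $T$ alone, the solution of \eqref{eq:auto} is the direct sum of $R_\sigma(\zeta_1),\dots,R_\sigma(\zeta_r)$ and $R_\sigma(0)$. The solution for $T$ is within $2/n$ of it. Expanding the product and using Claim~\ref{clm:prod} gives $\|R_Y\|\le C(1+2C/n)^{an}=O(1)$.

By \eqref{eq:unbiased}, $M_f(\zeta)$ is then the expectation of a function of the trace that does not depend on $x$ and is bounded by $O(n^r)$. Corollary~\ref{cor:int} shows that the trace distributions of $x$ and $x'$ are at distance at least $\exp(-\Lambda^{O(1)})$. Apply Lemma~\ref{lem:select}.
\end{proof}

\section{Channels with runlength-dependent deletions}\label{sec:rl}

\begin{theorem}\label{thm:rl}
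Fix $p$ and $\rho$ as in Definition~\ref{def:rl}. For all distinct $x,x'\in\{0,1\}^n$ and all $Z,Z'\in\cZ(p,\rho)$, the distributions of $Z(x)$ and $Z'(x')$ are at distance at least $\exp(-\Lambda^{O(1)})$. Consequently, $\exp(\Lambda^{O(1)})$ traces suffice, with a single decoder for the whole class $\cZ(p,\rho)$.
\end{theorem}

The proof has three steps. We encode strings as configurations. We then estimate their chain sums under the assumption that all ones survive. Finally, we remove this assumption by analytic continuation.

\subsection{From strings to configurations}
Write $x=0^{\ell_1}1\,0^{\ell_2}1\cdots0^{\ell_h}1\,0^{\ell_{h+1}}$ with $\ell_r\ge0$, and call $0^{\ell_r}1$ the $r$-th \emph{block}. Set $p(0)=1$ and
\[
m(\ell)=\ell\,p(\ell),\qquad w(\ell)=1+\frac{\min(\ell,M)}{M+1},\qquad t_i=\sum_{r\le i}m(\ell_r),\qquad\mu_x=\sum_{i=1}^hw(\ell_i)\,\delta_{t_i}.
\]
Thus $t_i$ is the expected number of surviving zeros before the $i$-th one.

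\begin{claim}\label{clm:sepd}
There is $\beta>0$ such that $\mu_x$ and $\mu_{x'}$ are $\beta$-separated for all distinct $x,x'\in\{0,1\}^n$.
\end{claim}
\begin{proof}
A maximal run of $b$ ones preceded by a run of $\ell$ zeros gives one atom. Its mass is $b+\min(\ell,M)/(M+1)$. It lies at distance $m(\ell)$ from the previous atom, or from $0$ if it is the first. The mass and the distance determine $(\ell,b)$, because $m$ is injective on $\ell\ge M$.

Since $x$ and $x'$ have the same length, their lists of pairs $(\ell,b)$ differ. The first place where the lists differ, or where one of them ends, produces the leftmost atom of $\mu_x-\mu_{x'}$. All masses are multiples of $1/(M+1)$, consecutive atoms of either measure are at least $\rho$ apart, and distinct values of $m$ differ by at least a positive constant. The claim follows.
\end{proof}

Fix $k\le\Lambda^9$ and $\zeta\in D^k$ given by Theorem~\ref{thm:sep} for $\mu_x$ and $\mu_{x'}$. For a tuple $i\in[h]^k$ and $r\le\max i$, let $a_r$ be the number of entries of $i$ equal to $r$. Let $j(r)$ be one more than the number of entries smaller than $r$. Then
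\begin{equation}\label{eq:blocks}
S_{\mu_x}(\zeta)=\sum_{i\in[h]^k}\ \prod_{r\le\max i}g_r(\ell_r),\qquad g_r(\ell)=w(\ell)^{a_r}e^{-\zeta_{j(r)}m(\ell)}.
\end{equation}
We suppress the dependence on $i$ in the notation.

\subsection{An estimator for the case where all ones survive}
Let $\E_\ell$ denote expectation over $u\sim\Bin(\ell,p(\ell))$, and let $\bar p=p(M)$. Define
\[
z_j=1+\frac{e^{-\bar p\zeta_j}-1}{\bar p},\qquad f_r(u)=w(M)^{a_r}z_{j(r)}^u,\qquad e_r(\ell)=g_r(\ell)-\E_\ell f_r.
\]
Since $z_j=1-\zeta_j+O(|\zeta_j|^2)$ and $\zeta_j\in D$, we have $|z_j|\le1$. From $\E_\ell z^u=(1+p(\ell)(z-1))^\ell$ we get the following properties of the defect $e_r$:
\begin{itemize}
\item $e_r(\ell)=0$ for $\ell\ge M$, and $|e_r(\ell)|\le2^{a_r+1}$ for all $\ell$;
\item if $a_r=0$, then $e_r(0)=0$ and $|e_r(\ell)|\le C|\zeta_{j(r)}|^2$ for all $\ell$.
\end{itemize}
The defect is quadratic because positions are measured by the mean $m(\ell)$. This will allow us to correct it in only polylogarithmically many blocks at a time. The corrections come from the next lemma, which is proved in Appendix~\ref{app:inv}.

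\begin{lemma}\label{lem:inv}
Let $e:\mathbb{Z}_{\ge0}\to\C$ satisfy $|e|\le1$ and vanish for $\ell\ge M$. For every integer $R\ge1$ there is a function $c:\mathbb{Z}_{\ge0}\to\C$ with $|c|\le C^R$ and $|\E_\ell c-e(\ell)|\le C\exp(-R/C)$ for all $\ell\ge0$.
\end{lemma}

Let $K=\lceil\Lambda^{\kappa+1}\rceil$ and $R=\lceil\Lambda^2K\rceil$. Apply the lemma to $e_r/2^{a_r+1}$ and scale back to obtain $c_r$. Like $f_r$, the function $c_r$ depends only on $a_r$ and $j(r)$. For a string $y$ with blocks $0^{u_1}1,\dots,0^{u_{h'}}1$, define
\begin{equation}\label{eq:Phi}
\Phi(y)=\sum_{i\in[h']^k}\ \sum_{\substack{A\subseteq[\max i]\\|A|\le K}}\ \prod_{r\in A}c_r(u_r)\prod_{r\in[\max i]\setminus A}f_r(u_r).
\end{equation}

\begin{claim}\label{clm:est}
Let $Y^0$ be obtained from $x$ by deleting zeros as in Definition~\ref{def:rl} and keeping all ones. Then $|\E\,\Phi(Y^0)-S_{\mu_x}(\zeta)|\le\frac14\exp(-\Lambda^\kappa)$.
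\end{claim}
\begin{proof}
Here $h'=h$, and the $u_r\sim\Bin(\ell_r,p(\ell_r))$ are independent. So $\E\,\Phi(Y^0)$ is obtained from \eqref{eq:Phi} by replacing each factor with its expectation. Replace each $\E_{\ell_r}c_r$ further by $e_r(\ell_r)$. This changes the sum by at most
\[
n^k(n+1)^K\,2^{k+2K}\,C\exp(-R/C)\le2^{-K}.
\]
For fixed $i$, what remains is the sum of the coefficients of degree at most $K$ of the polynomial
\[
Q_i(\xi)=\prod_{r\le\max i}\big(\E_{\ell_r}f_r+\xi e_r(\ell_r)\big)=\prod_{r\le\max i}\big(g_r(\ell_r)+(\xi-1)e_r(\ell_r)\big).
\]
By \eqref{eq:blocks}, $\sum_iQ_i(1)=S_{\mu_x}(\zeta)$.

Let $|\xi|=2$. A factor with $a_r\ge1$ has modulus at most $14^{a_r}$. A factor with $a_r=0$ has modulus at most $1$. Indeed, either $e_r(\ell_r)=0$, or $\ell_r\ge1$ and the factor is bounded by
\[
e^{-\rho\Re\zeta_{j(r)}}+3C|\zeta_{j(r)}|^2\le1,
\]
because $\zeta_{j(r)}\in D$. Hence $|Q_i(\xi)|\le14^k$. By Cauchy's estimates, the coefficients of degree above $K$ sum to at most $14^k2^{-K}$ in modulus. The total error is at most $((14n)^k+1)2^{-K}\le\frac14\exp(-\Lambda^\kappa)$.
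\end{proof}

\subsection{Undoing the deletions of ones}
Suppose that $Z$ retains the $i$-th one of $x$ with probability $p_i=1-q_i\ge\rho$. For complex $v$ put
\[
\pi_i(v)=\frac{p_i}{p_i+q_iv}.
\]
Let $\varphi_x(v)$ be the expectation of $\Phi$ on a trace of $x$ when the $i$-th one is retained with weight $\pi_i(v)$ and deleted with weight $1-\pi_i(v)$, independently of everything else. The zeros are treated as before. The weights are complex, but they sum to $1$ at each position. At $v=1$ we have the true channel, and $\varphi_x(0)=\E\,\Phi(Y^0)$.

The total variation of this complex measure can be exponential in $n$. The point of the next claim is that $\varphi_x$ nevertheless stays moderate.

\begin{claim}\label{clm:tilt}
Let $B=\exp(\Lambda^3K^2)$. The function $\varphi_x$ is analytic and bounded by $B$ on the disc $|v-1|\le1+\rho/2$. Also, $|\Phi(y)|\le B$ for every string $y$ of length at most $n$.
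\end{claim}
\begin{proof}
On the disc we have $\Re(q_iv)\ge-p_i/2$, so $|p_i+q_iv|\ge\max(p_i/2,|q_iv|)$. Hence $\varphi_x$ is analytic there, and
\begin{equation}\label{eq:weights}
|\pi_i(v)|\le2,\qquad|1-\pi_i(v)|\le1.
\end{equation}

Condition on which zeros survive, and index the terms of \eqref{eq:Phi} by ones of $x$ instead of ones of the trace. A term is specified by a $k$-tuple of ones of $x$, together with the two ones that delimit each of its at most $K$ corrected blocks. The start of the string may serve as a left delimiter. There are at most $n^k(n+1)^{2K}$ such specifications. A term is present exactly when its at most $k+2K$ specified ones survive and all ones strictly inside its corrected blocks are deleted.

When a term is present, its value does not depend on the fate of any other one. To see this, note that the uncorrected blocks contribute a fixed power of $w(M)$ and one factor $z_j$ for each surviving zero in them. The index $j$ depends only on the position of that zero relative to the $k$-tuple.

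The weights of all other ones therefore sum out to $1$. By \eqref{eq:weights}, the event that the term is present has total weight at most $2^{k+2K}$ in modulus, however many ones it forces to be deleted. The value of the term is at most $2^{k+K}C^{RK}$ in modulus. Multiplying the three bounds gives $|\varphi_x(v)|\le\exp(O(\Lambda^2K^2))\le B$. The same count bounds $|\Phi|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rl}]
Let $\Delta$ be the distance between $Z(x)$ and $Z'(x')$. Define $\varphi_{x'}$ using $Z'$ and the same function $\Phi$, and put $H=\varphi_x-\varphi_{x'}$. By Theorem~\ref{thm:sep} and Claim~\ref{clm:est},
\[
|H(0)|\ge\tfrac12\exp(-\Lambda^\kappa).
\]

Let $N$ be the number of ones in the trace $Y=Z(x)$. For $v\ne0$, the weight of a deletion pattern is proportional to its true probability times $v^{-N}$. Thus
\[
\varphi_x(v)=\frac{\E[v^{-N}\Phi(Y)]}{\E[v^{-N}]}.
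\]
The right-hand side depends only on the distribution of $Y$. If $|v-1|\le1/(8n)$, then $|v^{-N}-1|\le1/2$, and comparing the two ratios gives $|H(v)|\le24B\Delta$. By Claim~\ref{clm:tilt}, $|H(v)|\le2B$ for $|v-1|\le1+\rho/2$. Lemma~\ref{lem:two}(b) now gives
\[
|H(0)|\le24B\,\Delta^\gamma,\qquad\gamma=\frac{\log(1+\rho/2)}{\log(8n(1+\rho/2))}\ge\Lambda^{-2}.
\]
Since $B$ is moderate, $\Delta\ge\Delta_0$ for some $\Delta_0=\exp(-\Lambda^{O(1)})$ that does not depend on $x,x',Z,Z'$.

For the decoder, round the retention probabilities of the ones up to multiples of $1/\lceil10n/\Delta_0\rceil$. This moves the trace distribution by at most $\Delta_0/10$. It leaves at most $(O(n/\Delta_0))^n$ distributions, each labeled by its input string. Apply Lemma~\ref{lem:select}.
\end{proof}

\begin{corollary}\label{cor:qary}
For every bounded runlength-dependent deletion channel over a finite alphabet, $\exp(\Lambda^{O(1)})$ traces suffice. Each letter may have its own deletion probability function.
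\end{corollary}
\begin{proof}
Given $x\ne x'$, choose a letter that occupies different sets of positions in the two strings. Replace it by $0$ and all other letters by $1$, both in the inputs and in the traces. The resulting traces come from channels as in Definition~\ref{def:rl}. Apply Theorem~\ref{thm:rl} and Lemma~\ref{lem:select}.
\end{proof}

\section{ISI-deletion channels at every noise level}\label{sec:nano}

\begin{theorem}\label{thm:nano}
In Definition~\ref{def:nano}, any two distinct sequences in $\mathcal P^n$ have trace distributions at distance at least $\exp(-\Lambda^{O(1)})$. Consequently, $\exp(\Lambda^{O(1)})$ traces suffice whenever distinct inputs have distinct trace distributions.
\end{theorem}

Let $\Delta$ be the distance between the trace distributions of $(P_t)\ne(P'_t)$. Choose an output symbol $\sigma$ such that the sequences $f_t=P_t(\sigma)$ and $f'_t=P'_t(\sigma)$ differ. Since $\mathcal P$ is finite, Corollary~\ref{cor:int} applies. It gives multiplicities $a=(a_1,\dots,a_r)$ with sum $k\le\Lambda^9$, and a point $\zeta^*\in D^r$, such that
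\begin{equation}\label{eq:nano-gap}
|M_{f,a}(\zeta^*)-M_{f',a}(\zeta^*)|\ge\exp(-2\Lambda^\kappa).
\end{equation}
The difficulty is that a trace samples each position at most once. Every expectation is therefore multilinear in $(P_1,\dots,P_n)$, whereas $M_{f,a}$ contains powers of the $f_t$.

Call a function of $f$ \emph{stable} if it is moderate and its values at $f$ and $f'$ differ by at most a moderate multiple of $\Delta$. Products of $\Lambda^{O(1)}$ stable functions are stable. So are linear combinations in which the moduli of the coefficients have a moderate sum.

\subsection{Multilinear sums}
For $t_1<\dots<t_m$ in $[n]$, write $g$ for the vector of gaps.

\begin{claim}\label{clm:multi}
Let $m\le k$, let $\zeta\in(2D)^m$, and let $W$ be a monomial in $t_1,\dots,t_m$ of degree at most $k^2$. Then $\sum_{t_1<\dots<t_m}f_{t_1}\cdots f_{t_m}W(t)\,e^{-\zeta\cdot g}$ is stable, uniformly in these choices.
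\end{claim}
\begin{proof}
Let $Y$ be a trace and let $i_0=0$. Summing over the origins of the selected symbols gives
\begin{equation}\label{eq:gf}
\E\sum_{i_1<\dots<i_m}\ \prod_{j=1}^m\one[Y_{i_j}=\sigma]\,w_j^{i_j-i_{j-1}-1}
=(1-d)^m\sum_{t_1<\dots<t_m}\ \prod_{j=1}^mf_{t_j}\big(d+(1-d)w_j\big)^{g_j-1}.
\end{equation}
Choose $w_j$ so that $d+(1-d)w_j=e^{-\zeta_j}$. Then $|w_j|\le1$ for $\zeta_j\in2D$, and $|w_j|\le1+C/n$ for $\zeta_j$ within $1/n$ of $2D$. On this larger set the random sum on the left is $O(n^m)$, which proves the claim there for $W=1$. Differentiating in $\zeta$ and using Cauchy's estimates with radius $1/n$ handles monomials in the gaps. Each $t_j$ is a sum of at most $k$ gaps, so the claim follows.
\end{proof}

\subsection{Repeated positions}
For $t_1<\dots<t_r$, define
\[
V(t)=\prod_{j=1}^r\prod_{l\ne j}|t_j-t_l|^{a_j-1},\qquad
H_f(\zeta)=\sum_{t_1<\dots<t_r}V(t)\,e^{-\zeta\cdot g}\prod_{j=1}^rf_{t_j}^{a_j}.
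\]

\begin{claim}\label{clm:coll}
The function $H_f(\zeta)$ is stable, uniformly for $\zeta\in(2D)^r$.
\end{claim}
\begin{proof}
Let $\omega_j(s)=\prod_{l\ne j}(s-t_l)$ and $\Omega(s)=\sum_j\xi_j\omega_j(s)$, where the $\xi_j$ are formal variables. Then $\Omega(t_j)=\xi_j\omega_j(t_j)$. As formal power series,
\begin{equation}\label{eq:lagrange}
\prod_{j=1}^r\frac1{1+\xi_j\omega_j(t_j)f_{t_j}}
=\prod_{s\in[n]\setminus\{t_1,\dots,t_r\}}\big(1+\Omega(s)f_s\big)\cdot\prod_{s\in[n]}\frac1{1+\Omega(s)f_s}.
\end{equation}
Take the coefficient of $\prod_j\xi_j^{a_j-1}$, multiply by $f_{t_1}\cdots f_{t_r}e^{-\zeta\cdot g}$, and sum over $t$. The sign of $\omega_j(t_j)$ does not depend on $t$, so the left-hand side becomes $\pm H_f(\zeta)$.

On the right-hand side, the last product equals $\sum_{l\ge0}(-U_1-U_2-\cdots)^l$, where
\[
U_m=\sum_{s_1<\dots<s_m}\ \prod_{i=1}^m\Omega(s_i)f_{s_i}.
\]
The first product is $1$ plus the analogous sums with the $s_i$ restricted to lie outside $\{t_1,\dots,t_r\}$. Each $\Omega(s)$ is linear in $\xi$, so every contributing term has exactly $k-r$ summation variables $s$. Expand all the $\omega_j(s)$ into monomials in the variables $s$ and $t$. The total mass of the coefficients is $\exp(O(k^2))$.

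Each resulting term factors. The sums coming from the $U_m$ no longer involve $t$, and they have the form in Claim~\ref{clm:multi} with $\zeta=0$. The remaining sum runs over the $t_j$ and the restricted variables $s$, which are all distinct. Split it into at most $2^k$ parts according to their relative order. Each refined gap inherits the exponent $\zeta_j$ of the gap that contains it, or the exponent $0$ if it comes after $t_r$. So each part also has the form in Claim~\ref{clm:multi}. Hence $H_f(\zeta)$ is a combination, with moderate coefficient mass, of products of at most $k$ stable functions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nano}]
It remains to divide by $V$. Let $H=H_f-H_{f'}$. By Claim~\ref{clm:coll}, there is a moderate $B$ such that $|H|\le B\Delta$ on $(2D)^r$, and $|H|\le B$ whenever all $\Re\zeta_j\ge0$.

Write $V=\prod_{e=1}^N(b_e\cdot g)$, where $N\le k^2$ and the $b_e\in\{0,1\}^r$ are nonzero. Every $b_e\cdot g$ is at least $1$. Let $K=\Lambda^{\kappa+1}$. Since $\int_0^Kue^{-\lambda u}\,d\lambda=1-e^{-Ku}$,
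\[
\Big|M_{f,a}(\zeta^*)-\int_{[0,K]^N}H_f\Big(\zeta^*+\sum_e\lambda_eb_e\Big)\,d\lambda\Big|\le n^kk^2e^{-K},
\]
and the same holds for $f'$.

Fix $\lambda$ and put $v=\sum_e\lambda_eb_e\in[0,k^2K]^r$. The function $s\mapsto H(\zeta^*+sv)$ is bounded by $B$ for $\Re s\ge0$. For $0\le s\le s_0:=1/(\Lambda k^2K)$ we have $sv\in D^r$, so $\zeta^*+sv\in(2D)^r$ and the function is bounded by $B\Delta$. Lemma~\ref{lem:two}(c) gives $|H(\zeta^*+v)|\le B\Delta^{s_0/2}$. Combined with \eqref{eq:nano-gap}, this yields
\[
\exp(-2\Lambda^\kappa)\le K^{k^2}B\,\Delta^{s_0/2}+2n^kk^2e^{-K}.
\]
The last term is at most half of the left-hand side, so $\Delta\ge\exp(-\Lambda^{O(1)})$. Apply Lemma~\ref{lem:select}.
\end{proof}

\section{A lower bound on the number of traces}\label{sec:lb}

\begin{theorem}\label{thm:lb}
Let $0<p<p+\eta<1$. For every large $n$ there is a binary deletion channel that retains each zero with probability $p$ and each one with a probability in $[p,p+\eta]$, and over which reconstruction with success probability $2/3$ requires $\exp(\Omega(\log^2n))$ traces. The retention probability of a one depends only on the length of its run and its position in that run, and it may be known to the decoder.
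\end{theorem}
\begin{proof}
We make two runs of different lengths almost indistinguishable. Let $K=\lfloor c\log n\rfloor$ for a small constant $c>0$. Let $N=\lfloor(n-2)/(2K)\rfloor$ and $a=KN$. Put $h=\eta/(K+1)$, $\pi_i=p+ih$ for $i\in[K]$, and
\[
Q(u)=\prod_{i=1}^K(1+\pi_iu).
\]
Let $\widetilde Q$ be the Taylor polynomial of degree $K$ of $Q(u)(1+pu)^{-1/N}$. The nonconstant coefficients of $(1+pu)^{-1/N}$ have modulus at most $1/N$. So the coefficients of $\widetilde Q-Q$ have modulus at most $2^K/N$, and the constant term is zero.

The polynomial $z^KQ(-1/z)=\prod_i(z-\pi_i)$ alternates in sign at the $K+1$ points $\pi_i\pm h/2$. Its modulus at these points is at least $(h/4)^KK!\ge(\eta/22)^K$, which exceeds $K2^K/N$ if $c$ is small. Hence the monic polynomial $z^K\widetilde Q(-1/z)$ alternates in sign there too. It follows that $\widetilde Q(u)=\prod_{i=1}^K(1+\widetilde\pi_iu)$ with every $\widetilde\pi_i\in[p,p+\eta]$.

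In a run of $a$ ones, use each retention probability $\pi_i$ exactly $N$ times. In a run of $a+1$ ones, use each $\widetilde\pi_i$ exactly $N$ times and $p$ once. Use $p$ everywhere else. With $z=1+u$, the numbers of survivors in the two runs have generating functions
\[
P_1=Q(u)^N,\qquad P_2=(1+pu)\,\widetilde Q(u)^N.
\]
These agree modulo $u^{K+1}$, and so do their logarithms.

Let $|z|=1$, so that $|P_1|,|P_2|\le1$. If $|u|\le n^{-1/4}$, then
\[
|P_1-P_2|\le|\log P_1-\log P_2|\le2n|u|^{K+1}\le n^{-\Omega(\log n)}.
\]
Otherwise, the identity $|1+\pi u|^2=1-\pi(1-\pi)|u|^2$ shows that $|P_1|,|P_2|\le\exp(-\Omega(\sqrt n))$. By Fourier inversion, the two distributions of the number of survivors are at distance $n^{-\Omega(\log n)}$. The same then holds for the trace distributions of
\[
1^a\,0\,1^{a+1}\,0^{n-2a-2}\qquad\text{and}\qquad1^{a+1}\,0\,1^a\,0^{n-2a-2}.
\]
With $T$ traces the distance grows by a factor of at most $T$. A decoder that succeeds on both strings with probability $2/3$ needs it to be at least $1/3$.
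\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:inv}}\label{app:inv}

Let $\overline\E_\ell$ denote expectation over $u\sim\Bin(\ell,\bar p)$, and let $q=1-\bar p$. For each $0\le b<M$, we first construct a function $c^{(b)}$ with $|c^{(b)}|\le C^R$ and
\begin{equation}\label{eq:iid-inv}
\big|\overline\E_\ell c^{(b)}-\one[\ell=b]\big|\le C\exp(-R/C)\qquad\text{for all }\ell\ge0.
\end{equation}

The map $\psi(v)=(q+v)/(1+qv)$ is an automorphism of the unit disc. Put
\[
\chi(v)=\frac{\psi(v)-q}{\bar p}=\frac{(1+q)v}{1+qv},\qquad\text{so that}\qquad\overline\E_\ell\,\chi(v)^u=\psi(v)^\ell .
\]
Let $\alpha_r(u)$ be the coefficient of $v^r$ in $\chi(v)^u$. It vanishes for $u>r$. Since $|\chi|\le2$ on $|v|=1/2$, we have $|\alpha_r(u)|\le4^r$. Moreover, $\overline\E_\ell\alpha_r$ is a Taylor coefficient of $\psi^\ell$, so its modulus is at most $1$. Substituting $v=\psi^{-1}(z)$ gives
\[
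z^\ell=\sum_{r\ge0}(\overline\E_\ell\alpha_r)\,\psi^{-1}(z)^r\qquad(|z|<1).
\]
Let $\gamma_r$ be the coefficient of $z^b$ in $\psi^{-1}(z)^r$. Then $|\gamma_r|\le2^M\vartheta^r$, where $\vartheta=\max_{|z|=1/2}|\psi^{-1}(z)|<1$. Comparing coefficients of $z^b$ shows that $c^{(b)}=\sum_{r\le R}\gamma_r\alpha_r$ satisfies \eqref{eq:iid-inv}.

Now consider the matrices
\[
\overline P=\big(\Pr[\Bin(\ell,\bar p)=u]\big)_{0\le\ell,u<M},\qquad P=\big(\Pr[\Bin(\ell,p(\ell))=u]\big)_{0\le\ell,u<M}.
\]
Both are triangular with nonzero diagonal. For every function $c$ we have $(\E_\ell c)_{\ell<M}=P\overline P^{-1}(\overline\E_\ell c)_{\ell<M}$, and $\E_\ell c=\overline\E_\ell c$ for $\ell\ge M$. Viewing $e$ as a vector indexed by $0,\dots,M-1$, the function
\[
c=\sum_{b<M}(\overline PP^{-1}e)_b\,c^{(b)}
\]
has the required properties. \qed

\end{document}
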